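\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of global stability of traveling waves for
$(1+1)$-dimensional quasilinear wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cha and Shao showed that decaying traveling waves of any size are globally stable for
$(1+1)$-dimensional quasilinear wave systems with null structure.
We give a short proof of their theorem, under a weaker decay assumption on the wave.
It rests on a pointwise inequality $\partial_t e+\partial_x j\le 0$ for a single energy density,
and uses neither spacetime norms nor a Gronwall argument.
\end{abstract}

\section{Introduction}

On $\mathbb{R}^{1+1}$ we use the null coordinates and vector fields
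\[
\xi=\frac{t+x}{2},\qquad \eta=\frac{t-x}{2},\qquad
\partial_\xi=\partial_t+\partial_x,\qquad \partial_\eta=\partial_t-\partial_x .
\]
Our subject is the system
\begin{equation}\label{system}
v_{\xi\eta}=A_1(v_\xi,v_\eta)v_{\xi\eta}+A_2(v_\xi,v_\eta)v_{\eta\eta}
+A_3(v_\xi,v_\eta)v_{\xi\xi}+F(v_\xi,v_\eta)
\end{equation}
for $v:\mathbb{R}^{1+1}\to\mathbb{R}^n$.
The symmetric matrices $A_i(\rho,\theta)$ and the vector $F(\rho,\theta)$ are smooth on
$\mathbb{R}^n\times\mathbb{R}^n$, and on bounded sets they obey
\begin{equation}\label{null}
A_1=O(|\rho|+|\theta|),\quad A_2=O(|\rho|),\quad A_3=O(|\theta|),\quad F=O(|\rho||\theta|).
\end{equation}
Every traveling wave $f(\xi)$ then solves \eqref{system}.
To study its stability, we write $v=f(\xi)+u$ and prescribe smooth data
\begin{equation}\label{data}
u|_{t=0}=u_0,\qquad u_t|_{t=0}=u_1 .
\end{equation}
Throughout, $0<\delta<1$ is fixed, $\langle s\rangle=(1+s^2)^{1/2}$, and
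\[
a=\langle\xi\rangle^{-1-\delta},\qquad b=\langle\eta\rangle^{-1-\delta},\qquad
g(s)=\int_s^\infty\langle\sigma\rangle^{-1-\delta}\,d\sigma .
\]
Note that $g$ is positive and bounded.

\subsection{Semilinear Systems}

As motivation, suppose that $A_i=0$ and $|f'(\xi)|\le Ca$.
As long as $|u_\xi|\le a$ and $|u_\eta|\le b$, the equation gives $|u_{\xi\eta}|\le Ca|u_\eta|$.
Hence $\exp(Kg(\xi))\,|u_\eta|^2$ is nonincreasing in $\xi$ for large $K$, whatever the size of $f$.
If $|u_\xi|\le\varepsilon a$ and $|u_\eta|\le\varepsilon b$ initially, we get
$|u_\eta|\le C\varepsilon b$, and then $|u_\xi|\le C\varepsilon a$ by integrating $u_{\xi\eta}$ in $\eta$.
For quasilinear systems this argument loses a derivative.
We will see that a single multiplier identity repairs the loss.

\subsection{Quasilinear Systems}

Let $f$ be smooth (see also Remark \ref{rem.C4}), with
\begin{equation}\label{decay}
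M=\sup_{s\in\mathbb{R}}\ \langle s\rangle^{\frac32(1+\delta)}\sum_{k=1}^4|f^{(k)}(s)|<\infty .
\end{equation}
We impose the hyperbolicity conditions of \cite{CS}: for some $\lambda>0$ and all $s\in\mathbb{R}$,
\begin{equation}\label{hyp}
I-A_1(f'(s),0)\ge\lambda I,\qquad I-A_1(f'(s),0)-A_2(f'(s),0)\ge\lambda I .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{null}, \eqref{decay} and \eqref{hyp}.
There are $\varepsilon_0,C>0$, depending only on the system, $\delta$, $M$ and $\lambda$,
with the following property. If $0<\varepsilon\le\varepsilon_0$ and
\begin{equation}\label{small}
\sum_{l=0}^2\Big(\|\langle x\rangle^{1+\delta}\partial_x^{l+1}u_0\|_{L^2}
+\|\langle x\rangle^{1+\delta}\partial_x^{l}u_1\|_{L^2}\Big)\le\varepsilon ,
\end{equation}
then \eqref{system}, \eqref{data} has a unique global classical solution $v=f(\xi)+u$, and for every $t$,
\begin{equation}\label{stable}
\sum_{k+l\le2}\Big(\|\langle\xi\rangle^{1+\delta}\partial_\xi^k\partial_\eta^l u_\xi\|_{L^2_x}
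+\|\langle\eta\rangle^{1+\delta}\partial_\xi^k\partial_\eta^l u_\eta\|_{L^2_x}\Big)\le C\varepsilon .
\end{equation}
\end{thm}

This is the main theorem of Cha and Shao \cite[Theorem 1.2]{CS}.
They prove it under \eqref{decay} with the larger exponent $3(1+\delta)$.

\begin{rem}
The hypothesis on four derivatives of $f$ is introduced just before {\rm\cite[Theorem 1.2]{CS}}
and is used throughout its proof.
The printed statement, however, refers back to the hypothesis of the semilinear theorem, which involves only
$M_0=\sup_s\langle s\rangle^{\frac32(1+\delta)}(|f'(s)|+|f''(s)|)$.
The next proposition confirms that this reference must be read as a misprint.
It plays no part in the proof of Theorem {\rm\ref{main}}.
\end{rem}

\begin{prop}\label{example}
There is a system satisfying \eqref{null}, with $A_1=A_2=0$, such that for every $\varepsilon>0$,
some smooth $f$ with $M_0\le2$ and some data satisfying \eqref{small} admit no global classical solution.
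\end{prop}

\subsection{Previous Results}

The null condition yields global small solutions in three space dimensions \cite{Chr,Kla}
and in two \cite{Ali}.
In one dimension, where linear waves do not decay, the semilinear result is due to
Luli, Yang and Yu \cite{LYY}, whose weights $a^{-1}$ and $b^{-1}$ we use.
Zha \cite{Zha} extended it to quasilinear systems, which covers $f=0$.
Large traveling waves were treated by Abbrescia and Wong \cite{AW} for a class of scalar equations,
and by Anderson and Zbarsky \cite{AZ} for semilinear systems in higher dimension.

The only proof we know for large waves of the system \eqref{system} is the one in \cite{CS}.
It controls seven weighted energies and seven spacetime norms in five successive stages.
The large linear terms are handled there by Gronwall's inequality for fluxes through null segments.

\subsection{Main Features}

Our proof differs from that of \cite{CS} in three ways.

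First, the energy controls only the pure derivatives $\partial_\xi^k u$ and $\partial_\eta^k u$.
We use the equation to eliminate every mixed derivative at the outset.
One application of the chain rule then bounds all mixed derivatives and commutators (Lemma \ref{lem.point}).
The resulting bounds are strong enough for every error term to be absorbed pointwise,
so no spacetime norms are needed.

Second, the large linear terms are absorbed by the weight $\exp(Kg)$, as in the semilinear model.
This removes the null segments and the Gronwall argument.
It also makes the estimates in the two null directions mirror images, so only one has to be carried out.

Third, all orders are treated together.
The hierarchy of \cite{CS}, in which $\eta$-derivatives come first, is reduced to a small coefficient
in the sum of two energy densities.

Several ingredients are borrowed.
The weight $\exp(Kg)$ is Alinhac's ghost weight \cite{Ali}, which appears with $K=1$ in \cite{Zha,CS},
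and trading Gronwall's inequality for a large parameter in a weight is a classical device.
The multiplier in Lemma \ref{lem.energy} is the one used at top order in \cite{Zha,CS}.
The idea of recovering mixed derivatives from the equation is due to Zha \cite{Zha},
who applied it to two of the third-order norms.
The tilted time direction in Section \ref{sec.local} is taken from \cite{CS}.
Apart from Sobolev's inequality, the only result we use without proof is the classical local theory
of symmetric hyperbolic systems.

\subsection{Outline}

Section \ref{sec.prelim} contains the notation and the pointwise estimates.
Theorem \ref{main} is proved in Section \ref{sec.proof}, and Proposition \ref{example} in Section \ref{sec.example}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notations}

We may assume $\lambda\le1$.
Let $v=f(\xi)+u$ be a smooth solution, and evaluate $A_i$ and $F$ at $(v_\xi,v_\eta)$. Put
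\[
B=I-A_1,\qquad L=B\,\partial_\xi\partial_\eta-A_2\,\partial_\eta^2-A_3\,\partial_\xi^2 ,
\]
so that \eqref{system} reads $Lv=F$. We collect the pure derivatives in pairs,
\[
X=(v_\xi,v_{\xi\xi}),\qquad Y=(v_\eta,v_{\eta\eta})=(u_\eta,u_{\eta\eta}),\qquad
U=(u_\xi,u_{\xi\xi})=X-(f',f''),
\]
and let $L$ and the matrices act on each entry of a pair. The quantities to be estimated are
\[
P=a^{-1}\big(|U|^2+|U_\xi|^2\big)^{1/2},\qquad Q=b^{-1}\big(|Y|^2+|Y_\eta|^2\big)^{1/2}.
\]
Our bootstrap assumption is
\begin{equation}\label{boot}
a^{-1}|U|+b^{-1}|Y|\le\nu ,
\end{equation}
where $\nu\in(0,1]$ is small in terms of the system, $\delta$, $M$ and $\lambda$.
Constants $C$ depend only on these four, and are independent of $\nu$ until $\nu$ is fixed
at the end of Section \ref{sec.energy}.
By \eqref{decay}, the assumption \eqref{boot} gives $|X|\le Ca$.
By \eqref{hyp} and $A_3(\rho,0)=0$,
\begin{equation}\label{pos}
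B,\quad B-A_2,\quad B-A_3,\quad B-A_2-A_3\ \ge\ \tfrac{\lambda}{2}I
\qquad\text{whenever } |u_\xi|,|u_\eta|\le\nu .
\end{equation}

By \emph{reflection} we mean the exchange of $\xi,\rho,a,A_2,X$ with $\eta,\theta,b,A_3,Y$.
It preserves \eqref{system}, \eqref{null} and the inequalities in \eqref{pos}.

\subsection{Some Estimates}

\begin{Lemma}\label{lem.point}
At any point where \eqref{boot} holds, we have, for $i=1,2,3$,
\begin{equation}\label{coef}
|\partial_\xi A_i|+|A_2|+|\partial_\eta A_2|\le Ca,\qquad
|\partial_\eta A_i|+|A_3|+|\partial_\xi A_3|\le C\nu b ,
\end{equation}
and
\begin{align}
|Y_\xi|+|LY|&\le Cab\,(Q+\nu b^{1/2}P),\label{estY}\\
|U_\eta|+|LU|&\le Cab\,(\nu P+a^{1/2}Q).\label{estU}
\end{align}
\end{Lemma}

\begin{proof}
Call a smooth function $H(X,Y)$ \emph{null} if $H(X,0)=H(0,Y)=0$ for all $X,Y$.
On bounded sets such a function satisfies $|H|\le C|X||Y|$, $|D_XH|\le C|Y|$ and $|D_YH|\le C|X|$.
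Along the solution, the chain rule therefore gives
\begin{equation}\label{chain}
|H|+|\partial_\eta H|\le CR,\qquad\text{where } R=|X|\big(|Y|+|Y_\eta|\big)+|Y||X_\eta| .
\end{equation}

By \eqref{null}, the mixed derivative
\[
v_{\xi\eta}=B^{-1}\big(A_2v_{\eta\eta}+A_3v_{\xi\xi}+F\big)
\]
is a null function of $(X,Y)$.
(To define this function everywhere, multiply $B^{-1}$ by a smooth function of $\det B$ that vanishes near $0$
and equals $1$ on $[(\lambda/4)^n,\infty)$. By \eqref{pos}, nothing changes near the given point.)
Since $Y_\xi=(v_{\xi\eta},\partial_\eta v_{\xi\eta})$, we get $|Y_\xi|\le CR$.

For any smooth $G(\rho,\theta)$, the derivative
\[
\partial_\eta\big[G(v_\xi,v_\eta)\big]=D_\rho G\,v_{\xi\eta}+D_\theta G\,v_{\eta\eta}
\]
is now a smooth function of $(X,Y)$ that vanishes at $Y=0$.
It is null if $G(0,\theta)\equiv0$, as is the case for $A_2$ and $F$.
Thus $|\partial_\eta A_i|\le C|Y|$ and $|\partial_\eta A_2|\le C|X||Y|$.
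These bounds, their reflections and \eqref{null} give \eqref{coef}.

Next, for any function $z$,
\[
Lz_\eta=\partial_\eta(Lz)+(\partial_\eta A_1)z_{\xi\eta}+(\partial_\eta A_2)z_{\eta\eta}
+(\partial_\eta A_3)z_{\xi\xi}.
\]
For $z=v$, each of the four terms on the right is null; in the last one,
$\partial_\eta A_3$ vanishes at $Y=0$ and $v_{\xi\xi}$ at $X=0$.
So \eqref{chain} applies to $H=Lv_\eta$.
For $z=v_\eta$, the four terms are then bounded by multiples of $R$, $|Y_\xi|$, $|X||Y_\eta|$
and $|Y||X_\eta|$, respectively. Hence $|LY|\le CR$.
This proves the first of the following inequalities, and the second is its reflection:
\begin{align*}
|Y_\xi|+|LY|&\le C|X|\big(|Y|+|Y_\eta|\big)+C|Y||X_\eta|,\\
|X_\eta|+|LX|&\le C|Y|\big(|X|+|X_\xi|\big)+C|X||Y_\xi| .
\end{align*}

It remains to subtract the wave.
We have $U_\eta=X_\eta$ and $LU=LX+A_3(f^{(3)},f^{(4)})$, so \eqref{decay} gives
\[
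|LU-LX|\le Ca^{3/2}|Y|,\qquad |X|+|X_\xi|\le C(aP+a^{3/2}).
\]
Let $r_1,r_2$ be the left sides of \eqref{estY}, \eqref{estU}.
Using $|X|\le Ca$ and $|Y|\le b\min(\nu,Q)$, we find
\[
r_1\le CabQ+C\nu b\,r_2,\qquad r_2\le Cab\,(\nu P+a^{1/2}Q)+Ca\,r_1 .
\]
Insert the second inequality into the first and absorb the term $C\nu ab\,r_1$.
This gives $r_1\le Cab\,(Q+\nu^2bP)$, and both \eqref{estY} and \eqref{estU} follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.proof}

\subsection{Energy Estimates}\label{sec.energy}

\begin{Lemma}\label{lem.energy}
There are smooth functions $e_1,j_1,e_2,j_2$ such that, wherever \eqref{boot} holds,
$|e_i|+|j_i|\le C(P^2+Q^2)$ and
\begin{align}
\partial_te_1+\partial_xj_1&\le-aQ^2+C\nu^2bP^2, & e_1&\ge\tfrac\lambda4Q^2-C\nu^2P^2,\label{en1}\\
\partial_te_2+\partial_xj_2&\le-bP^2+CaQ^2, & e_2&\ge\tfrac\lambda4P^2-CQ^2.\label{en2}
\end{align}
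\end{Lemma}

\begin{proof}
Put $h=\nu b^{1/2}P$. By \eqref{coef} and \eqref{estY},
\begin{equation}\label{input}
|Y_\xi|+|LY|\le Cab\,(Q+h),\qquad |A_3||Y_\xi|\le Cb\,(\nu Q+h).
\end{equation}
Define
\[
\alpha=|Y|^2+Y_\eta^TBY_\eta-2Y_\eta^TA_3Y_\xi,\qquad
\beta=Y_\xi^TA_3Y_\xi-Y_\eta^TA_2Y_\eta .
\]
Since the matrices are symmetric,
\begin{align*}
\alpha_\xi+\beta_\eta&=2Y^TY_\xi+2Y_\eta^TLY+Y_\eta^T(\partial_\xi B-\partial_\eta A_2)Y_\eta\\
&\qquad-2Y_\eta^T(\partial_\xi A_3)Y_\xi+Y_\xi^T(\partial_\eta A_3)Y_\xi .
\end{align*}
Every term here and in $\beta$ contains one of $Y_\xi$, $LY$, $\partial_\xi B$, $\partial_\eta A_2$, $A_2$,
and each of these supplies a factor $a$.
Thus \eqref{coef}, \eqref{input} and $|Y|,|Y_\eta|\le bQ$ give
\begin{equation}\label{upper}
|\alpha_\xi+\beta_\eta|+2|\beta|\le C_1\,ab^2(Q^2+h^2)
\end{equation}
for some constant $C_1$.
By \eqref{input}, the terms of $\alpha$ and $\beta$ that contain $A_3$ have size at most
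$Cb^2(\nu Q+h)(Q+h)$. For small $\nu$, it follows from \eqref{pos} that
\begin{equation}\label{lower}
\min(\alpha,\alpha+\beta)\ge b^2\big(\tfrac\lambda4Q^2-Ch^2\big).
\end{equation}

Now let $K=4(C_1+1)/\lambda$ and $w=b^{-2}\exp(Kg(\xi))$.
Then $w_\xi=-Kaw$, $|w_\eta|\le2w$ and $1\le b^2w\le C$. By \eqref{upper} and \eqref{lower},
\[
(w\alpha)_\xi+(w\beta)_\eta\le w\big(|\alpha_\xi+\beta_\eta|+2|\beta|-Ka\alpha\big)
\le ab^2w\,(-Q^2+Ch^2).
\]
So $e_1=w(\alpha+\beta)$ and $j_1=w(\alpha-\beta)$ satisfy
\[
\partial_te_1+\partial_xj_1\le-aQ^2+Ch^2,\qquad e_1\ge\tfrac\lambda4Q^2-Ch^2,\qquad
|e_1|+|j_1|\le C(Q^2+h^2),
\]
which proves the claims about $e_1,j_1$.

After \eqref{input}, we used only \eqref{pos}, the definition of $Q$, and \eqref{coef} without its factor $\nu$.
By \eqref{estU}, the analogue of \eqref{input} holds for $U$, now with $h=a^{1/2}Q$:
\[
|U_\eta|+|LU|\le Cab\,(P+h),\qquad |A_2||U_\eta|\le Ca\,(\nu P+h).
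\]
The reflected argument, with $U,P$ in place of $Y,Q$, therefore yields $e_2,j_2$.
\end{proof}

Set $e=e_1+\nu e_2$ and $j=j_1+\nu j_2$. By \eqref{en1} and \eqref{en2},
\[
\partial_te+\partial_xj\le-(1-C\nu)(aQ^2+\nu bP^2),\qquad
e\ge\big(\tfrac\lambda4-C\nu\big)(Q^2+\nu P^2).
\]
We now fix a sufficiently small $\nu$, and allow constants to depend on it.
Then there is a constant $\Lambda>0$ such that, wherever \eqref{boot} holds,
\begin{equation}\label{key}
\partial_te+\partial_xj\le0,\qquad C^{-1}(P^2+Q^2)\le e\le C(P^2+Q^2),\qquad |j|\le\Lambda e .
\end{equation}

\subsection{Conclusion of the Proof}

It suffices to consider $t\ge0$, since $v(-t,-x)$ solves a problem of the same kind.

\subsubsection{The A Priori Bound}\label{sec.apriori}

Let $v$ be a smooth solution on $[0,T]\times\mathbb{R}$ whose data satisfy \eqref{small}.
We prove \eqref{stable} on $[0,T]$, with constants independent of $T$.

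At $t=0$ we have $a=b\ge\langle x\rangle^{-1-\delta}$.
Let $d_k=\sum_{l\le k}(|\partial_x^{l+1}u_0|+|\partial_x^lu_1|)$.
Sobolev's inequality gives $d_1\le C\varepsilon a$.
The coefficient of $\partial_t^2$ in $L$ is $B-A_2-A_3$.
By \eqref{pos}, near $t=0$ we can therefore solve the equation $Lu=F+A_3f''$ in the form
\[
u_{tt}=\Phi(f',f'',u_t,u_x,u_{tx},u_{xx}),
\]
where $\Phi$ is smooth and vanishes when its last four arguments do.
Hence $|u_{tt}|\le Cd_1$ at $t=0$.
Differentiating in $x$ gives $|u_{ttx}|\le Cd_2$, and then differentiating in $t$ gives $|u_{ttt}|\le Cd_2$. Thus
\begin{equation}\label{initial}
a^{-1}|U|+b^{-1}|Y|\le C\varepsilon,\qquad \int_{\mathbb{R}}(P^2+Q^2)\,dx\le C\varepsilon^2
\qquad\text{at }t=0 .
\end{equation}

Fix $r\ge1$, and set
\[
I_t=\{x:|x|\le r+\Lambda(T-t)\},\qquad m(t)=\max_{x\in I_t}\big(a^{-1}|U|+b^{-1}|Y|\big).
\]
The function $m$ is continuous, and $m(0)\le C\varepsilon$.
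Suppose that $m\le\nu$ on $[0,t_0]$. On this interval, \eqref{key} gives
\[
\frac{d}{dt}\int_{I_t}e\,dx\le\sum_{x\in\partial I_t}\big(|j|-\Lambda e\big)\le0 ,
\]
so by \eqref{initial},
\begin{equation}\label{PQ}
\int_{I_t}(P^2+Q^2)\,dx\le C\varepsilon^2 .
\end{equation}
Since $2\partial_x=\partial_\xi-\partial_\eta$, the estimates \eqref{estY} and \eqref{estU} show that
$a^{-1}U$, $b^{-1}Y$ and their $x$-derivatives are bounded by $C(P+Q)$.
Sobolev's inequality on $I_t$, which has length at least $2$, now gives $m\le C\varepsilon$ on $[0,t_0]$.
Choose $\varepsilon_0$ so that $C\varepsilon_0\le\nu/2$.
By continuity, $m\le C\varepsilon$ and \eqref{PQ} hold on all of $[0,T]$.

Letting $r\to\infty$, we obtain $|U|+|Y|\le C\varepsilon$ everywhere, and \eqref{stable} for the pure derivatives.
The mixed derivatives $u_{\xi\eta}$, $u_{\xi\eta\eta}$, $u_{\xi\xi\eta}$ are entries of $Y_\xi$ or $U_\eta$,
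so they are bounded by $Cab(P+Q)$. This proves \eqref{stable} on $[0,T]$.

\subsubsection{Local Well-Posedness and Continuation}\label{sec.local}

We recall the local theory of symmetric hyperbolic systems; see \cite{Kato} and \cite[Chapter 2]{Majda}.
Consider $\mathcal{A}^0(W)W_t+\mathcal{A}^1(W)W_x=\mathcal{G}(W)$, where the coefficients are smooth,
$\mathcal{A}^0$ and $\mathcal{A}^1$ are symmetric, $\mathcal{G}(0)=0$,
and $\mathcal{A}^0$ is positive definite on a compact neighborhood $\mathcal{K}$ of $0$.
\begin{itemize}
\item[(i)] Data in $H^2(\mathbb{R})$ with values in $\mathcal{K}$ give a solution in
$C([0,\tau];H^2)\cap C^1([0,\tau];H^1)$, where $\tau>0$ depends only on the system, $\mathcal{K}$,
and a bound for the $H^2$ norm of the data. Higher $H^s$ regularity persists on $[0,\tau]$.
\item[(ii)] This solution is unique among $C^1$ solutions, also locally, with a finite speed of propagation.
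\end{itemize}
Cutting off the data near infinity, one sees from (i) and (ii) that $H^s_{\rm loc}$ regularity persists as well.

To put \eqref{system} in this form, let $D=\partial_\eta+\gamma\partial_x$ with $\gamma>0$,
so that $\partial_\eta=D-\gamma\partial_x$ and $\partial_\xi=D+(2-\gamma)\partial_x$.
Then $L=S_0D^2+S_1D\partial_x-S_2\partial_x^2$, where the $S_i$ are symmetric and
\[
S_0=B-A_2-A_3,\qquad S_2=\gamma(2-\gamma)B+\gamma^2A_2+(2-\gamma)^2A_3 .
\]
For $W=(W_0,W_1)=(Dv,v_x)$ we obtain the symmetric system
\begin{equation}\label{first}
S_0DW_0+S_1\partial_xW_0-S_2\partial_xW_1=F,\qquad S_2DW_1-S_2\partial_xW_0=0 ,
\end{equation}
with $\mathcal{A}^0=\operatorname{diag}(S_0,S_2)$.
Conversely, when $S_2$ is invertible, the second equation lets us recover $v$ from $W$ and $v|_{t=0}$.

Fix $\gamma$ small in terms of $M$, $\lambda$ and the system.
By \eqref{hyp}, we then have $S_0\ge\lambda I$ and $S_2\ge\gamma\lambda I$
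at all states $(v_\xi,v_\eta)=(f'(s),0)$.
So $\mathcal{A}^0$ is positive definite on the set $\mathcal{K}$ of states within a small fixed distance of these.
This set is a compact neighborhood of $0$, because $f'$ tends to $0$ at infinity.

For small $\varepsilon_0$, the initial value of $W$ is smooth, lies in $H^2$ and takes values in $\mathcal{K}$.
So a smooth local solution exists.
By Section \ref{sec.apriori} and \eqref{decay}, for as long as it exists, $W(t)$ takes values in $\mathcal{K}$
and is uniformly bounded in $H^2$.
By (i), it can always be continued for a further fixed time $\tau$, and hence it is global.
Uniqueness follows from (ii), since every classical solution gives a $C^1$ solution of \eqref{first}.
Theorem \ref{main} is proved. \qed

\begin{rem}\label{rem.C4}
The proof also applies if $f$ is only $C^4$.
In that case $v\in C^3\cap H^4_{\rm loc}$, the functions $e$ and $j$ are continuous and lie in $H^1_{\rm loc}$,
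and the statements involving fourth derivatives of $v$ hold almost everywhere. This suffices for \eqref{PQ}.
\end{rem}

\section{Proof of Proposition \ref{example}}\label{sec.example}

Hyperbolic systems with noncommuting coefficients generally lack $L^\infty$ estimates \cite{Bre}.
We exploit this through the Rudin--Shapiro recursion \cite{Rud} to amplify $f''$, and then let a shock form.

Let $v=(y,\phi)\in\mathbb{R}^2\times\mathbb{R}^3$, and consider
\[
\phi_{\xi\eta}=0,\qquad
y_{\xi\eta}=\big(\phi^1_\eta\sigma_1+\phi^2_\eta\sigma_2+\phi^3_\eta\,y^1_\xi I\big)y_{\xi\xi},
\]
where $\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
For $u$ we take the Cauchy data of $(0,\int_0^\eta\theta)$, with
$\theta\in C_c^\infty((2,3);\mathbb{R}^3)$ chosen as follows.
Let $\theta^3\ge0$ be supported in $(\frac52,3)$, with integral $s\in(0,1]$,
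and fix $N$ with $2^{N/2}s>1$.
In $(2,\frac52)$, place $N$ nonnegative bumps on consecutive disjoint intervals,
the $k$-th with integral $2^{-k}\mu$, where $0<\mu\le\frac14$.
Assign them alternately to $\theta^1$ and $\theta^2$, ending with $\theta^2$.
Taking first $\theta^3$ and then $\mu$ small ensures \eqref{small}.

Let $T_k$ act on $\mathbb{R}^2$-valued functions of $\xi$ by translating their components along the two
eigenvectors of $\sigma_i$ by $\mp2^{-k}\mu$, according to the eigenvalue $\pm1$,
where $\theta^i$ contains the $k$-th bump.
Choose $\chi\in C_c^\infty(\{|\xi|<2^{-N}\mu\})$ with $\max\chi'=\max|\chi'|=2^{N/2}$, so that $|\chi|\le\frac14$. Set
\[
f'=(p_0,0),\qquad p_0=T_1^{-1}\cdots T_N^{-1}(\chi,0).
\]
The eigenlines of $\sigma_1$ and $\sigma_2$ meet at $45^\circ$.
So each $T_k^{-1}$ splits every bump in two and multiplies its amplitude by $2^{-1/2}$.
Thus $p_0$ is a sum of $2^N$ translates of $2^{-N/2}\chi$, each multiplied by a unit vector.
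They are centered at the points $\mu\sum_k\pm2^{-k}$ and have disjoint supports in $|\xi|\le\frac14$.
Hence $|f'|\le\frac14$, $|f''|\le1$ and $M_0\le2$.

Suppose that a global classical solution exists.
Then $\phi_\eta=\theta(\eta)$, and $p=y_\xi$ equals $p_0$ at $\eta=2$, $|\xi|\le1$.
Crossing the $k$-th bump applies $T_k$ to $p$, so $p=(\chi,0)$ at $\eta=\frac52$, $|\xi|\le\frac34$.
For $\eta\ge\frac52$ we have the Burgers equation $p^1_\eta=\theta^3(\eta)\,p^1p^1_\xi$.
Its characteristic from $\xi_0\in[-\frac14,\frac14]$ reaches $\xi_0-s\chi(\xi_0)$ at $\eta=3$.
This map is not increasing, because $s\max\chi'>1$.
So two characteristics meet, which is impossible for $p^1\in C^1$. \qed

\begin{thebibliography}{99}

\bibitem{AW} L.~E. Abbrescia and W.~W.~Y. Wong,
\emph{Geometric analysis of $1+1$ dimensional quasilinear wave equations}, arXiv:1912.04692.

\bibitem{Ali} S.~Alinhac,
\emph{The null condition for quasilinear wave equations in two space dimensions I},
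Invent. Math. 145 (2001), 597--618.

\bibitem{AZ} J.~Anderson and S.~Zbarsky,
\emph{Stability and instability of traveling wave solutions to nonlinear wave equations},
Int. Math. Res. Not. 2023, no.~1, 95--184.

\bibitem{Bre} P.~Brenner,
\emph{The Cauchy problem for symmetric hyperbolic systems in $L_p$},
Math. Scand. 19 (1966), 27--37.

\bibitem{CS} L.~D. Cha (D.~Zha) and A.~Shao,
\emph{Global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations},
arXiv:2008.09991.

\bibitem{Chr} D.~Christodoulou,
\emph{Global solutions of nonlinear hyperbolic equations for small initial data},
Comm. Pure Appl. Math. 39 (1986), 267--282.

\bibitem{Kato} T.~Kato,
\emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems},
Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Kla} S.~Klainerman,
\emph{The null condition and global existence to nonlinear wave equations},
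Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{LYY} G.~K. Luli, S.~Yang and P.~Yu,
\emph{On one-dimension semi-linear wave equations with null conditions},
Adv. Math. 329 (2018), 174--188.

\bibitem{Majda} A.~Majda,
\emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables},
Appl. Math. Sci. 53, Springer, 1984.

\bibitem{Rud} W.~Rudin,
\emph{Some theorems on Fourier coefficients},
Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{Zha} D.~Zha,
\emph{On one-dimension quasilinear wave equations with null conditions},
Calc. Var. Partial Differential Equations 59 (2020); arXiv:1912.05116.

\end{thebibliography}

\end{document}
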